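\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dc}{d^{\mathbf c}}

\begin{document}
\title[Logarithmic pairs and Milnor fillings]{Logarithmic pairs and\\
Milnor fillable contact 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S25, 53D10, 57K33}
\keywords{contact structures, normal surface singularities, Gray stability}

\begin{abstract}
Caubel, N\'emethi and Popescu-Pampu proved that an oriented 3-manifold
is the contact boundary of a normal surface singularity in at most one
way, up to contactomorphism. We give a short proof of their theorem.
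On a resolution we consider \emph{positive logarithmic pairs}, made of
a function and a 1-form with prescribed poles along the exceptional
curve. These pairs can be carried from one resolution to any other with
the same graph, and a single linear interpolation shows that each of
them computes the contact boundary. No open books, vanishing theorems
or symplectic neighborhoods are used.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a germ $(\cS,0)$ of normal complex surface, embedded in
$(\C^N,0)$. A small sphere around the origin cuts $\cS$ along a closed
oriented 3-manifold $M(\cS)$, and the complex lines tangent to $M(\cS)$
form a contact structure $\xi(\cS)$. Up to contactomorphism, the pair
$(M(\cS),\xi(\cS))$ depends neither on the embedding nor on the sphere
(Varchenko \cite{V80}). It is the \emph{contact boundary} of the germ.

\begin{definition}
A contact structure $\xi$ on a closed connected oriented 3-manifold $M$
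is \emph{Milnor fillable} if some orientation-preserving
contactomorphism identifies $(M,\xi)$ with the contact boundary of a
germ of normal complex surface.
\end{definition}

Our aim is a new proof of the main result of \cite{CNP06}:

\begin{theorem}[Caubel, N\'emethi, Popescu-Pampu]\label{main}
Let $(\cS,0)$ and $(\cS',0)$ be germs of normal complex surfaces such
that $M(\cS)$ and $M(\cS')$ are diffeomorphic as oriented manifolds.
Then their contact boundaries are contactomorphic, by a map preserving
the orientations of the manifolds and of the contact planes. Thus any
two Milnor fillable contact structures on an oriented 3-manifold are
contactomorphic.
\end{theorem}

Let us compare the proof with the earlier ones.

\vspace{2mm}

\noindent (i)\ Like them, it uses the hypothesis only through Neumann's
topological theorem \cite{N81}, by which the two germs have the same
resolution graph. The problem is to pass from the graph to the contact
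structure.

\noindent (ii)\ In \cite{CNP06} this is done with open books. The
Laufer--Ramanujam vanishing theorem provides a holomorphic function
with a prescribed divisor. Its argument is shown to define an open book
which carries $\xi(\cS)$. The work of Chaves and Pichon on monodromies
determines this open book, and Giroux's theorem \cite{G02} then
determines the contact structure.

\noindent (iii)\ A second route, the closest to ours, is symplectic.
McLean \cite[Section 5]{McL16} associates a contact manifold with a
symplectic divisor and a primitive of the symplectic form having
positive wrapping numbers. For this he corrects the primitive until its
Liouville field is transverse to the boundary of a neighborhood. He
proves that the result is invariant under deformation, and that for a
suitable K\"ahler form on a resolution it is the contact boundary. Li
and Mak \cite[Section 2]{LM14} deduce that it depends only on the
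topological divisor, and compare it with the models of Gay and Stipsicz
\cite{GS09}; see also \cite[Section 2.2]{LM21}. (The comparison made by
Park and Stipsicz \cite{PS14} relies on \cite{CNP06}.)

\noindent (iv)\ We borrow two ideas from that route. One is to use
1-forms with logarithmic poles, whose residues play the role of the
wrapping numbers. The other is to join the logarithm of the distance
function to the logarithm of the norm of a section, as McLean does
following Seidel \cite[Lemmas 4.3 and 4.4]{S08}. The point which seems
to be new is inequality \eqref{key} below. It allows one to move the
function and the 1-form together, towards a pair related to the complex
structure only up to a bounded error. So no K\"ahler form has to be
built, no primitive has to be corrected, and no separate invariance
theorem is needed.

\medskip

Section \ref{background} lists the classical facts that we use. In
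section \ref{pairs} we define positive logarithmic pairs and prove that
each of them computes the contact boundary (see \ref{compute}). In
section \ref{construction} we construct such a pair (see \ref{exist})
and transport it to any resolution with the same graph (see
\ref{transport}). Theorem \ref{main} follows at once. Section
\ref{remarks} contains some final comments.

\section{Contact structures and good resolutions}\label{background}

All contact structures are cooriented by a defining form. All
contactomorphisms pull a defining form back to a positive multiple of a
defining form; hence they preserve the orientations given by
$\alpha\wedge d\alpha$ on the manifold and by $d\alpha$ on the planes.
Gray's stability theorem \cite[Theorem 2.2.2]{Ge08} says that a smooth
path of contact structures on a closed manifold is induced by an
isotopy. We use it in the following form.

\begin{lemma}\label{gray}
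Let $\varphi_t$ and $\alpha_t$, $t\in[0,1]$, be smooth families of
functions and of 1-forms on an oriented 4-manifold $V$, and let
$c\in\R$. Suppose that
$$W:=\{(t,x)\in[0,1]\times V : \varphi_t(x)=c\}$$
is compact and that $d\varphi_t\wedge\alpha_t\wedge d\alpha_t>0$ at its
points. Then the levels $\varphi_t^{-1}(c)$, endowed with the
restrictions of the forms $\alpha_t$, are pairwise contactomorphic
closed contact manifolds.
\end{lemma}

\begin{proof}
The inequality says that each level is regular and that $\alpha_t$ is a
contact form on it. So $W\to[0,1]$ is a proper submersion. Trivialize
it by Ehresmann's theorem and apply Gray's theorem.
\end{proof}

A resolution $p:(\Sigma,E)\to(\cS,0)$ is \emph{good} if $E=p^{-1}(0)$
is a normal crossing curve with smooth components $E_1,\dots,E_r$. We
call the singular points of $E$ its \emph{nodes}. The \emph{graph} of
$p$ has one vertex for each $E_j$, weighted by its genus and its
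self-intersection, and one edge for each node. The matrix
$(E_j\cdot E_k)$ is negative definite \cite{M61}.

\begin{theorem}[Neumann \cite{N81}]\label{neumann}
If $M(\cS)$ and $M(\cS')$ are diffeomorphic as oriented manifolds, then
$(\cS,0)$ and $(\cS',0)$ have good resolutions with isomorphic
graphs.\hfill\qed
\end{theorem}

Neumann states this for minimal good resolutions, in which a component
may cross itself. Blowing up these crossings gives the version above.
If the boundary is the 3-sphere, then the germ is smooth \cite{M61},
and we blow up the origin once.

Let $\phi_1,\dots,\phi_N$ be the components of a fixed embedding
$(\cS,0)\subset(\C^N,0)$. We say that a good resolution $p$ is
\emph{adapted} if the functions $\phi_l\circ p$ generate a locally
principal ideal. Any good resolution becomes adapted after finitely
many blow-ups of points of the exceptional curve, and remains so under
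further blow-ups. This is the classical elimination of base points on a
surface, a very special case of \cite[Theorem 1.10]{BM97}.

\begin{lemma}\label{common}
Under the hypothesis of \ref{neumann}, the two germs have adapted
resolutions with isomorphic graphs.
\end{lemma}

\begin{proof}
Start from the resolutions given by \ref{neumann}. The effect of a
blow-up on the graph depends only on the edge (if the center is a node)
or on the vertex (if it is not) to which the center belongs. So each
blow-up of one resolution can be matched by a blow-up of the other,
keeping the graphs isomorphic. Make the first resolution adapted in
this way, and then the second.
\end{proof}

\section{Contact boundaries and logarithmic pairs}\label{pairs}

Let $p:(\Sigma,E)\to(\cS,0)$ be a good resolution and $J$ the complex
structure of $\Sigma$. For a real function $f$ put $\dc f:=df\circ J$,
so that $2\partial f=df-i\,\dc f$. A real 2-form $\tau$ is
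\emph{positive} on a complex tangent line if $\tau(v,Jv)>0$ for the
non-zero vectors $v$ of that line.

In formulas which are local near a point of $E$, the index $j$ runs
over the one or two components through the point, and $z_j$ is a
holomorphic coordinate defining $E_j$. The symbol $O(1)$ stands for a
form, defined outside $E$, whose coefficients are bounded near the
point.

\subsection*{A. The logarithmic pair associated with an embedding.}

\begin{definition}\label{defpair}
Let $U$ be an open neighborhood of $E$. A smooth real function $\psi$
and a smooth real 1-form $\beta$ on $U\setminus E$ form a
\emph{logarithmic pair} if:

$\bullet$ $\psi$ tends to $-\infty$ at $E$, and $d\beta$ extends
smoothly to $U$;

$\bullet$ there are numbers $m_1,\dots,m_r>0$ such that, near each
point of $E$,
\begin{equation}\label{poles}
d\psi+i\beta=\sum_j m_j\frac{dz_j}{z_j}+O(1).
\end{equation}

\noindent The pair is \emph{positive} if, in addition, $d\beta$ is
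positive on the tangent lines of each $E_j$, and on all the complex
tangent lines of $\Sigma$ at the nodes.
\end{definition}

Condition \eqref{poles} does not depend on the choice of the $z_j$. For
$c\ll0$ we set
$$M_{\psi,c}:=\{x\in K\setminus E:\psi(x)=c\},$$
where $K\subset U$ is a compact neighborhood of $E$. Two choices of $K$
give the same set once $c$ is negative enough, since $\psi$ is bounded
on compact subsets of $U\setminus E$.

Suppose now that $p$ is adapted, and put
$$\rho:=\sum_l|\phi_l\circ p|^2,\qquad
\varphi:=\tfrac12\log\rho,\qquad \alpha:=-\dc\varphi.$$
For $c\ll0$, the map $p$ identifies $(M_{\varphi,c},\ker\alpha)$ with
the contact boundary of $(\cS,0)$, cut out by the sphere of radius
$e^c$.

\begin{lemma}\label{euclid}
The pair $(\varphi,\alpha)$ is logarithmic. The form $d\alpha$ is
non-negative on all complex tangent lines, and outside $E$ it is
positive on those contained in $\ker\partial\varphi$.
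\end{lemma}

\begin{proof}
Near a point of $E$ we have $\phi_l\circ p=g_l\prod_j z_j^{n_j}$, where
$n_j\geq1$ and the holomorphic functions $g_l$ have no common zero.
Hence
$$\varphi=\sum_j n_j\log|z_j|+\tfrac12\log\sum_l|g_l|^2 .$$
As $d\varphi+i\alpha=2\partial\varphi$, this gives \eqref{poles}. It
also shows that $d\alpha$ is a positive multiple of the pull-back of
the Fubini--Study form by the holomorphic map $[g_1:\dots:g_N]$. So
$d\alpha$ is smooth and non-negative on complex lines. Finally, on
$\ker\partial\varphi$ it equals $-d\dc\rho/(2\rho)$, which is positive
because $(\phi_l\circ p)_l$ is an immersion outside $E$.
\end{proof}

\subsection*{B. Positive pairs compute the contact boundary.}
The pair $(\varphi,\alpha)$ need not be positive, and its residues
$n_j$ depend on the analytic type of the germ. Nevertheless, it may be
replaced by any positive pair:

\begin{theorem}\label{compute}
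Let $(\psi,\beta)$ be a positive logarithmic pair on an adapted
resolution of $(\cS,0)$. For $c\ll0$, the pair $(M_{\psi,c},\ker\beta)$
is a closed contact manifold, contactomorphic to $(M(\cS),\xi(\cS))$.
\end{theorem}

\begin{proof}
For $t\in[0,1]$ put
$$\varphi_t:=(1-t)\varphi+t\psi,\qquad \alpha_t:=(1-t)\alpha+t\beta.$$
We show that $d\varphi_t\wedge\alpha_t\wedge d\alpha_t>0$ on
$K\setminus E$, for a compact neighborhood $K$ of $E$ independent of
$t$. Fix a hermitian metric on $\Sigma$. We need three observations,
all of them uniform in $t$.

\smallskip
(a) The real part of \eqref{poles} reads
$d\psi=\sum m_j\,d\log|z_j|+O(1)$, whence
$2\partial\psi=\sum m_j\,dz_j/z_j+O(1)$. Subtracting this from
\eqref{poles}, we see that $\gamma:=\beta+\dc\psi$ is bounded near $E$.
Moreover,
$$\alpha_t=-\dc\varphi_t+t\gamma .$$

(b) Near each point of $E$,
$$2\partial\varphi_t=\sum_j a_j(t)\frac{dz_j}{z_j}+O(1),\qquad
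a_j(t):=(1-t)n_j+tm_j\geq\min(n_j,m_j)>0.$$
Thus $\|d\varphi_t\|$ tends to $+\infty$ at $E$. In particular,
$\ell_t:=\ker\partial\varphi_t$ is a field of complex lines near $E$,
outside $E$.

\smallskip
(c) There is $\delta>0$ such that, near $E$, every unit vector
$v\in\ell_t$ satisfies $d\beta(v,Jv)\geq\delta$. As $E$ is compact, it
suffices to check this near each point $q\in E$. If $q$ is a node, it
holds for all unit vectors, by positivity and continuity. If $q$ lies
on $E_j$ only, then by (b) the line $\ell_t(x)$ is the kernel of a form
$dz_j+O(|z_j|)$. It therefore tends to $T_qE_j$ as $x\to q$, and
$d\beta$ is positive on $T_qE_j$.

\smallskip
At a point outside $E$ and close to it, take the positive orthonormal
basis $e=(w,Jw,v,Jv)$, where $w$ is the unit vector directing the
gradient of $\varphi_t$ and $v\in\ell_t$. In this basis the forms
$d\varphi_t$ and $-\dc\varphi_t$ have components
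$(\|d\varphi_t\|,0,0,0)$ and $(0,\|d\varphi_t\|,0,0)$. So (a) gives
$$(d\varphi_t\wedge\alpha_t\wedge d\alpha_t)(e)
=\|d\varphi_t\|^2\,d\alpha_t(v,Jv)
+t\,(d\varphi_t\wedge\gamma\wedge d\alpha_t)(e).$$
For $t=0$ this is positive by \ref{euclid}. For every $t$, we have
$d\alpha_t(v,Jv)\geq t\delta$ by \ref{euclid} and (c). Since $\gamma$
and $d\alpha_t$ are bounded near $E$, there is a constant $C$,
independent of $t$, such that
\begin{equation}\label{key}
(d\varphi_t\wedge\alpha_t\wedge d\alpha_t)(e)\ \geq\
t\,\|d\varphi_t\|\,\bigl(\delta\,\|d\varphi_t\|-C\bigr).
\end{equation}
By (b), we may choose $K$ so small that $\|d\varphi_t\|>C/\delta$ on
$K\setminus E$ for all $t$. Then the right-hand side is positive for
$t\in(0,1]$, as required.

Now let $c$ be smaller than the minima of $\varphi$ and $\psi$ on
$\partial K$. The levels $\{\varphi_t=c\}\cap K$ avoid $\partial K$.
They also avoid a fixed neighborhood of $E$, because
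$\varphi_t\leq\max(\varphi,\psi)$ tends to $-\infty$ at $E$. Hence
lemma \ref{gray} applies in $V=\operatorname{Int}K\setminus E$, and it
shows that $(M_{\psi,c},\ker\beta)$ is contactomorphic to
$(M_{\varphi,c},\ker\alpha)$.
\end{proof}

\begin{remark}
The main term of \eqref{key} degenerates as $t\to0$, because $d\alpha$
is only non-negative. The argument works because the error term
carries the same factor $t$.
\end{remark}

\section{Construction of a common positive pair}\label{construction}

This section contains no contact geometry, apart from its last
paragraph.

\subsection*{A. Existence of positive pairs.}

\begin{proposition}\label{exist}
Every good resolution carries a positive logarithmic pair.
\end{proposition}

\begin{proof}
The intersection matrix being invertible, there is an integral divisor
$D=\sum m_jE_j$ with $D\cdot E_j<0$ for all $j$. We recall the standard
proof that all $m_j$ are positive. Write $D=D_+-D_-$ with $D_\pm$
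effective and without common component. Then
$0\geq D\cdot D_-\geq-D_-^2$, so $D_-=0$ by negative definiteness. And
$m_j=0$ would now imply $D\cdot E_j\geq0$.

Choose a hermitian metric on $\mathcal{O}_\Sigma(D)$, and let $s$ be a
section with divisor $D$. Put $\psi:=\log\|s\|$ and
$\beta_0:=-\dc\psi$. Locally $\psi-\sum m_j\log|z_j|$ is smooth, so
$(\psi,\beta_0)$ is a logarithmic pair. The form $d\beta_0$ is $-2\pi$
times the Chern form of the metric, whence
$$\int_{E_j}d\beta_0=-2\pi\,D\cdot E_j>0.$$
If we add to $\beta_0$ a 1-form which is smooth on $\Sigma$, the pair
stays logarithmic and these integrals do not change. We do this twice.

First, in a coordinate ball around each node, the Poincar\'e lemma
gives a 1-form $\eta$ such that $d\beta_0+d\eta$ is the standard
K\"ahler form. Cut off these forms $\eta$ and add them to $\beta_0$.
We get $\beta_1$, with $d\beta_1$ positive on all complex lines near
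the nodes.

Next, $d\beta_1|_{E_j}$ is positive near the nodes and has positive
integral. So there is a positive area form $\sigma_j$ on $E_j$ which
has the same integral and agrees with it near the nodes. Let
$E_j^\circ$ be the connected surface obtained by removing the nodes
from $E_j$. The form $\sigma_j-d\beta_1|_{E_j}$ has compact support in
$E_j^\circ$ and integral zero. Hence it equals $d\eta_j$, where
$\eta_j$ has compact support in $E_j^\circ$. Extend $\eta_j$ to a
1-form on $\Sigma$ vanishing near the other components of $E$, and put
$\beta:=\beta_1+\sum\eta_j$. Then $d\beta|_{E_j}=\sigma_j$, and
$d\beta=d\beta_1$ near the nodes. The pair $(\psi,\beta)$ is positive.
\end{proof}

\subsection*{B. Transport of positive pairs.}
The diffeomorphism in the next statement is the usual one of plumbing
theory (compare \cite{M61}). We include its construction in order to
have the precise properties that we need.

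\begin{proposition}\label{transport}
Let $(\Sigma,E)$ and $(\Sigma',E')$ be good resolutions with isomorphic
graphs. There is a diffeomorphism $F$ from a neighborhood of $E$ onto a
neighborhood of $E'$, with $F(E)=E'$, which pulls back positive
logarithmic pairs to positive logarithmic pairs.
\end{proposition}

\begin{proof}
Use the isomorphism to match the components and the nodes. At each node
of $E_j\cap E_k$ choose coordinates $(z_j,z_k)$, and choose
$(z'_j,z'_k)$ at the corresponding node of $E'$. Let $G$ be the
biholomorphism, defined near the nodes, which is the identity in these
coordinates.

The surfaces $E_j$ and $E'_j$ have the same genus. By the disc theorem
\cite[Chapter 8, \S3]{H76}, there is an orientation-preserving
diffeomorphism $f_j:E_j\to E'_j$ equal to $G$ near the nodes. The
normal bundles $N_j$ and $N'_j$ have the same degree, so $f_j$ lifts to
an isomorphism $\hat f_j:N_j\to N'_j$ of smooth complex line bundles.
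Near the nodes, the isomorphism induced by $dG$ has the form
$e^{b}\hat f_j$, with $b$ a smooth complex function. Multiplying
$\hat f_j$ by $e^{\chi b}$, where $\chi$ is a cut-off function, we may
assume that $\hat f_j$ is induced by $dG$ near the nodes.

Choose riemannian metrics on $\Sigma$ and $\Sigma'$ which are euclidean
in our coordinates near the nodes. Using the normal exponential maps,
set
$$F_j:=\exp'\circ\hat f_j\circ\exp^{-1}.$$
This is a diffeomorphism between tubular neighborhoods of $E_j$ and
$E'_j$. It induces $\hat f_j$ on the normal bundles, and it equals $G$
near the nodes lying on $E_j$. If the tubular neighborhoods are thin
enough, they overlap only where the maps equal $G$. So the $F_j$ glue
to a local diffeomorphism $F$, which sends $E$ bijectively onto $E'$.
As $E$ is compact, $F$ is injective on a neighborhood of $E$, to which
we restrict it.

Let $(\psi',\beta')$ be a positive logarithmic pair near $E'$. Since
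$F$ is holomorphic near the nodes and preserves the orientation of each
$E_j$, the pair $(F^*\psi',F^*\beta')$ satisfies all the conditions of
\ref{defpair}, except possibly \eqref{poles} at the smooth points of
$E$. Near such a point, let $z$ and $z'$ be coordinates defining $E$
and $E'$. Because $\hat f_j$ is complex linear, Taylor's formula gives
$$z'\circ F=uz+R,\qquad R=O(|z|^2),\quad dR=O(|z|),$$
with $u$ smooth and nowhere zero. The function
$h:=(z'\circ F)/z=u+R/z$ is thus bounded away from zero near the point,
and $dh=du+dR/z-R\,dz/z^2$ is bounded. Therefore
$$F^*\Bigl(\frac{dz'}{z'}\Bigr)=\frac{dz}{z}+\frac{dh}{h}
=\frac{dz}{z}+O(1),$$
and \eqref{poles} is preserved.
\end{proof}

\begin{proof}[{\bf C. Proof of Theorem \ref{main}}]
By \ref{common}, the two germs have adapted resolutions $(\Sigma,E)$
and $(\Sigma',E')$ with isomorphic graphs. Take a positive logarithmic
pair $(\psi',\beta')$ on $\Sigma'$, by \ref{exist}. Let $(\psi,\beta)$
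be its pull-back by the map $F$ of \ref{transport}. For $c\ll0$, the
map $F$ sends $M_{\psi,c}$ onto $M_{\psi',c}$, and $F^*\beta'=\beta$.
Applying theorem \ref{compute} on each side, we obtain
contactomorphisms
$$(M(\cS),\xi(\cS))\simeq(M_{\psi,c},\ker\beta)\simeq
(M_{\psi',c},\ker\beta')\simeq(M(\cS'),\xi(\cS')).\qedhere$$
\end{proof}

\section{Concluding remarks}\label{remarks}

In \cite{CNP06} the contact boundary may also be defined by a
holomorphic map $\Phi=(\phi_1,\dots,\phi_N)$ which vanishes only at $0$
and is an immersion elsewhere. These are the only properties of the
embedding used above, so the proof covers that definition without
change. It also covers an irreducible isolated singularity which is not
normal: take for $\Phi$ the normalization followed by an embedding.

Theorem \ref{compute} gives a practical way to recognize the Milnor
fillable structure. Near the exceptional curve of an adapted
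resolution, one only has to check the poles of $d\psi+i\beta$ and the
sign of $d\beta$ at the points of the curve. The form $d\beta$ need not
be symplectic along $E$, nor of type $(1,1)$, and the positive residues
$m_j$ are not prescribed.

\end{document}
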